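\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Theta Divisors of Restricted Sheaves\\ and the Barth Morphism in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Faltings \cite{Fal} characterized the semistable bundles $E$ on a curve by the existence of a bundle $F$ with $H^*(E\otimes F)=0$, and built their moduli space from the resulting theta functions. Hein \cite{Hein} carried this over to sheaves of rank two with trivial determinant on a surface. He obtained the Donaldson--Uhlenbeck space of Le Potier and Li \cite{LP,Li}, together with a finite \emph{Barth morphism} to a projective space. His argument uses two facts: a semistable sheaf stays semistable on a suitable curve, and on that curve a \emph{line} bundle $F$ suffices. The second fact is a theorem of Raynaud \cite{Ray}, who also showed that it fails in higher rank.

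We prove that this failure does not occur for sheaves restricted from a larger variety, once the degree of the curve is comparable to the rank. \emph{If a sheaf of rank $r$ and degree zero is semistable on a general complete intersection curve of type $(d_1,\dots,d_{n-1})$, and if $d_1\cdots d_{n-1}\ge r/2$, then its restriction has a theta divisor.} This holds on every smooth projective variety, in every characteristic.

In characteristic zero we deduce that slope semistability is detected by line bundles on curves whose degree is linear in the rank and independent of the higher Chern classes. For instance, let $S$ be a surface whose Picard group is generated by a very ample class $H$. A torsion free sheaf $E$ of rank $r\ge2$ with $c_1=0$ is then semistable if and only if $H^*(E\otimes A)=0$ for a general line bundle $A$ of degree $g-1$ on a general curve in $|(r-1)H|$. Hence the $(r-1)$st power of the determinant line bundle defines a finite Barth morphism, for all $c_2$ at once.

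The known route to a bound independent of $c_2$ has two steps. Flenner's theorem \cite{Fle} gives curves of degree of order $r^2$. On these one takes an auxiliary bundle, of rank of order $r^2$ by Popa and Roth \cite{PR}, or of order $r$ by the recent paper \cite{Lin}. The resulting exponent is of order $r^3$. Our exponent is of order $r$. We do not determine the optimal order; an example shows that it is at least $\sqrt r$.

The proof compares two kinds of information about the direct images of $E\otimes A$ on the Jacobian. Semistability gives inequalities for their first Chern classes, which were already studied by Raynaud. The arithmetic of the generic complete intersection gives congruences for the same classes. The idea of playing divisibility against convexity comes from the work of Ivanyos--Qiao--Subrahmanyam \cite{IQS} and Derksen--Makam \cite{DM} on spaces of matrices, and divisibility also enters the bound of \cite{Lin}. Our congruence is of the kind studied by Mestrano and Ramanan \cite{MR}. The restriction step follows Flenner.

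Section \ref{S1} fixes notation and gives examples. Section \ref{S2} states the results and lists the steps of the argument, which are carried out in Section \ref{S3}. Section \ref{S4} treats the Barth morphism.

\section{Duality with line bundles on curves}\label{S1}

\subsection{Definitions}

Let $X$ be a smooth connected projective variety of dimension $n\ge2$ over an algebraically closed field $k$, and let $H$ be very ample. Degree, slope and semistability on $X$ refer to $H$. As in \cite{Hein}, we write $a$ for the positive generator of the ideal
\[
\{L.H^{n-1}\mid L\in\Pic X\}\subset\ZZ .
\]
Thus $a$ divides $H^n$.

A \emph{curve of type $(d_1,\dots,d_{n-1})$} is a smooth complete intersection $C$ of members of the systems $|d_iH|$. We write $g$ for its genus and put
\[
D=d_1\cdots d_{n-1}.
\]
If all $d_i$ equal $d$, we speak of a curve of type $d$. A torsion free sheaf on $X$ is locally free along a general curve of any given type.

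\medskip\noindent
{\bf Definition:} A bundle $E$ on a curve $C$ satisfies \emph{Raynaud's condition} if, for a general line bundle $A$ of any given degree, one of the groups $H^0(E\otimes A)$ and $H^1(E\otimes A)$ vanishes. When the slope of $E$ is an integer, this means that $H^*(E\otimes A)=0$ for some $A$, and one says that $E$ \emph{has a theta divisor}.

\subsection{Examples}\label{EX}

Here $k=\mathbb C$.

\medskip\noindent
{\bf Jumping lines.} A semistable sheaf of rank two with $c_1=0$ on $\PP^2$ is trivial on a general line $\ell$, so $H^*(E\otimes\Ocal_\ell(-1))=0$. The remaining lines form Barth's curve of jumping lines \cite{Bar}.

\medskip\noindent
{\bf Raynaud's bundles.} Every curve of genus at least two carries semistable bundles of integral slope without a theta divisor \cite{Ray}. So Raynaud's condition is strictly stronger than semistability.

\medskip\noindent
{\bf The degree must grow with the rank.} Fix a line $\ell\subset\PP^2$ and an integer $d\ge1$. Put $U=H^0(\Ocal_\ell(d))$ and
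\[
M=\ker\bigl(U\otimes\Ocal_{\PP^2}\to\Ocal_\ell(d)\bigr).
\]
This is a bundle of rank $d+1$ and degree $-1$. A subsheaf of $U\otimes\Ocal$ of degree zero agrees with some $U'\otimes\Ocal$ outside finitely many points, and it lies in $M$ only if $U'=0$. Hence all nonzero subsheaves of $M$ have negative degree, and $M$ is stable.

Let $C=\{f=0\}$ be a general curve of degree $d$. Then $f|_\ell\in U$ is a nonzero section of $M|_C$, so $M|_C$ is unstable. The bundle of trace free endomorphisms of $M$ is therefore semistable of rank $d(d+2)$ with trivial determinant, but unstable on $C$. We may add trivial summands to it. So curves of degree $d$ can detect semistability of all sheaves of rank $r$ with $c_1=0$ only if $d(d+2)>r$.

\section{The duality construction in arbitrary rank}\label{S2}

The first theorem replaces Raynaud's result in rank two. We use the convention $\gcd(D,0)=D$.

\begin{theorem}\label{THETA}
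Let $k$ have any characteristic. Let $E$ be a torsion free sheaf of rank $r$ on $X$ whose restriction to a general curve $C$ of type $(d_1,\dots,d_{n-1})$ is semistable, of slope $\mu$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\mu\in\ZZ$ and $r\le2\gcd(D,\mu)$;
\item[(b)] $r^2\le2D$.
\end{enumerate}
Then $E|_C$ satisfies Raynaud's condition for general $C$.
\end{theorem}

The second theorem is the semistability criterion on which the construction rests. Put
\[
\nu(d)=\frac1d\left(\binom{n+d}{n}-1\right)-(n-1).
\]
For a surface $\nu(d)=(d+1)/2$. In general $\nu(d)\ge1$, and $\nu(d)\sim D/n!$ as $d\to\infty$.

\begin{theorem}\label{CRIT}
Let $k$ have characteristic zero, and let $E$ be a torsion free sheaf of rank $r\ge2$ on $X$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\deg E=0$ and $\nu(d)>(r-1)H^n/(2a)$;
\item[(ii)] $r$ divides $d^{n-1}\deg E$, and $\nu(d)\ge r^2H^n/(2a)$.
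\end{enumerate}
Then the following conditions are equivalent:
\begin{enumerate}
\item $E$ is semistable.
\item $E|_C$ is semistable for a general curve $C$ of type $d$.
\item $E|_C$ has a theta divisor for a general curve $C$ of type $d$.
\item $H^*(E|_C\otimes A)=0$ for some curve $C$ of type $d$ along which $E$ is locally free, and some line bundle $A$ on $C$.
\end{enumerate}
\end{theorem}

On a surface, the inequality in (i) reads $d\ge(r-1)H^2/a$. The argument has five steps.

\begin{description}
\item[Line bundles on the Jacobian] (\S\ref{P1}).
The spaces $H^0(E\otimes A)$ with $\chi(A)=\chi$ define a line bundle $\Lcal_\chi$ on the Jacobian. Its eigenvalues with respect to the principal polarization lie in $[0,r]$.

\item[Interlacing] (\S\ref{P2}).
If a semistable bundle violates Raynaud's condition, then three consecutive mean eigenvalues strictly interlace two consecutive jumps of $h^0$.

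\item[Congruences] (\S\ref{P3}).
On the generic complete intersection, all eigenvalues of $\Lcal_\chi$ are congruent modulo $D$ to one integer, which also determines $h^0$ modulo $D$. Interlacing then forces the rank to be large (\S\ref{P4}).

\item[Restriction] (\S\ref{P5}).
A semistable sheaf of degree zero stays semistable on curves for which $D$ is linear in $r$.

\item[The Barth morphism] (\S\ref{S4}).
On a surface, the theta functions of the line bundles $A$ have no common semistable zero, and they define a finite morphism.
\end{description}

\section{Details and proofs}\label{S3}

\subsection{Line bundles on the Jacobian}\label{P1}

In this subsection and the next, $C$ is a smooth connected projective curve of genus $g\ge1$ over an algebraically closed field, and $E$ is a bundle of rank $r$ and slope $\mu$ on $C$. Let $(J,\theta)$ be the Jacobian.

We recall some standard facts; see \cite[\S\S16, 19--21]{Mum}. A line bundle $\Lcal$ on $J$ defines an endomorphism $u=\varphi_\theta^{-1}\varphi_\Lcal$, which is symmetric for the Rosati involution. The polynomial
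\[
\frac{(t\theta-\Lcal)^g}{g!}=\prod_{i=1}^g(t-\lambda_i)
\]
has integer coefficients and real roots, and its square is the characteristic polynomial of $u$. We call the $\lambda_i$ the \emph{eigenvalues} of $\Lcal$. By Poincar\'e's formula, $\sum\lambda_i$ is the degree of $\Lcal$ on every translate of $C$ or of $-C$ in $J$. If $\Lcal$ is nef, all $\lambda_i$ are nonnegative.

For $\chi\in\ZZ$ let $J_\chi=\Pic^{g-1+\chi}(C)$, identified with $J$ by a translation. Fix a point $p\in C$. Let $\Pcal$ be the Poincar\'e bundle on $C\times J_\chi$ which is trivial on $p\times J_\chi$, and let $\pi$ be the projection to $J_\chi$. Define
\[
\Hcal_\chi=\pi_*(E\otimes\Pcal),\qquad \Lcal_\chi=(\det\Hcal_\chi)^{-1}.
\]
We attach three numbers to each $\chi$:
\begin{itemize}
\item $h_\chi$, the rank of $\Hcal_\chi$, which is $h^0(E\otimes A)$ for general $A\in J_\chi$;
\item $s_\chi=h_\chi-h_{\chi-1}$, which is nonnegative;
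\item $\tau_\chi$, the mean of the eigenvalues of $\Lcal_\chi$.
\end{itemize}

\begin{lemma}\label{RANGE}
The eigenvalues of $\Lcal_\chi$ lie in $[0,r]$.
\end{lemma}

\begin{proof}
Let $Z\subset C$ be a reduced divisor of large degree. Evaluation along $Z$ embeds $\Hcal_\chi$ in $\bigoplus_{z\in Z}E_z\otimes\Pcal_z$, a direct sum of numerically trivial line bundles. Taking the top exterior power of $\Hcal_\chi$ shows that $\Lcal_\chi$ is numerically equivalent to an effective divisor, possibly zero. So it is nef.

Similarly, $R^1\pi_*(E\otimes\Pcal)$ is a quotient of $\bigoplus_{z\in Z}E(Z)_z\otimes\Pcal_z$. The determinant of its torsion free quotient is therefore nef, and the determinant of its torsion is effective. Since $\det R\pi_*(E\otimes\Pcal)\equiv-r\theta$, the class $r\theta-\Lcal_\chi$ is nef.
\end{proof}

\subsection{Interlacing}\label{P2}

\begin{proposition}\label{INTER}
Let $E$ be semistable. If $\chi+\mu\le0$ and $h_\chi>0$, then
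\begin{equation}\label{CHAIN}
0\le\tau_{\chi-1}<s_\chi<\tau_\chi<s_{\chi+1}<\tau_{\chi+1}\le r .
\end{equation}
\end{proposition}

\begin{proof}
We first show that for every integer $m$
\begin{equation}\label{TWO}
g(\tau_m-s_m)\ge\varepsilon_m
\quad\text{and}\quad
g(s_m-\tau_{m-1})\ge\varepsilon_m,
\qquad\text{where }\varepsilon_m=h_m-s_m(m+\mu).
\end{equation}

Write $\Hcal_m$ as the kernel of a map $K^0\to K^1$ of vector bundles that computes the cohomology of $E\otimes\Pcal$ after every base change. Outside a subset of codimension two, $\Hcal_m$ is a subbundle of $K^0$. A general translate of $\pm C$ avoids this subset and meets the open set on which $h^0=h_m$. Hence the formation of $\Hcal_m$ commutes with restriction to such a translate. Let $p_1,p_2$ be the projections of $C\times C$ and let $\Delta$ be the diagonal.

\smallskip\noindent
{\bf Adding a point.} Let $B\in J_{m-1}$ be general. The family $p_1^*B(\Delta)$ defines the curve $x\mapsto B(x)$ in $J_m$, and it has degree one on $p\times C$. Therefore
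\[
V=p_{2*}\bigl(p_1^*(E\otimes B)(\Delta)\bigr)
\]
has rank $h_m$ and degree $-g\tau_m+h_m$. Restriction to $\Delta$ gives an exact sequence
\[
0\to H^0(E\otimes B)\otimes\Ocal_C\to V\to E\otimes B\otimes\omega_C^{-1}.
\]
The image of the last map has rank $s_m$ and the same degree as $V$. Its target is semistable of slope $\mu+m-g$. Thus
\[
-g\tau_m+h_m\le s_m(\mu+m-g),
\]
which is the first inequality in \eqref{TWO}.

\smallskip\noindent
{\bf Subtracting a point.} Let $B\in J_m$ be general. The family $p_1^*B(-\Delta)$ defines the curve $x\mapsto B(-x)$ in $J_{m-1}$, and it has degree $-1$ on $p\times C$. So $p_{2*}\bigl(p_1^*(E\otimes B)(-\Delta)\bigr)$ has rank $h_{m-1}$ and degree $-g\tau_{m-1}-h_{m-1}$. It is the kernel of the evaluation map
\[
H^0(E\otimes B)\otimes\Ocal_C\to E\otimes B.
\]
The image has rank $s_m$, and semistability gives
\[
g\tau_{m-1}+h_{m-1}\le s_m(\mu+m+g-1).
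\]
This is the second inequality in \eqref{TWO}.

\smallskip
Under our hypotheses, both
\[
\varepsilon_\chi=h_\chi-s_\chi(\chi+\mu)
\quad\text{and}\quad
\varepsilon_{\chi+1}=h_\chi-s_{\chi+1}(\chi+\mu)
\]
are positive. Now \eqref{CHAIN} follows from \eqref{TWO} and Lemma \ref{RANGE}.
\end{proof}

\subsection{Congruences on the generic curve}\label{P3}

Assume in this subsection that all $d_i\ge2$. Let $K$ be the function field of $\Pi=\prod_i|d_iH|$, and let $C$ be the generic curve of type $(d_1,\dots,d_{n-1})$. It is smooth and geometrically connected over $K$. Assume $g\ge1$. For algebraic numbers we write $\alpha\equiv\beta\pmod D$ if $(\alpha-\beta)/D$ is an algebraic integer.

\begin{proposition}\label{CONG}
Let $E$ be a vector bundle on $C$ defined over $K$, and form $h_\chi$ and $\Lcal_\chi$ over $\overline K$. For every $\chi$ there is an integer $j_\chi$ such that
\[
h_\chi\equiv\chi\,j_\chi\pmod D,
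\]
and such that every eigenvalue $\lambda$ of $\Lcal_\chi$ satisfies $\lambda\equiv j_\chi\pmod D$.
\end{proposition}

\begin{proof}
We construct a line bundle on $C^3$ and compute its invariants in two ways.

For a line bundle $\Ncal$ on $C^3$, let $\delta(\Ncal)$ be its degree on a geometric fibre $C\times y\times z$. Let $e_{12}(\Ncal)\in\End(J)$ be the endomorphism induced by the correspondence $\Ncal|_{C\times C\times z}$, and define $e_{13}(\Ncal)$ in the same way. These invariants are additive in $\Ncal$. The diagonal of $C\times C$ induces the identity of $J$.

\smallskip\noindent
{\bf Step 1:} \emph{The group $\Pic(C^3)$, taken over $K$, is generated by $\Pic(X^3)$ and the diagonals $\Delta_{12},\Delta_{13},\Delta_{23}$.}

Let $U\subset X^3$ be the set of triples of distinct points. Since $d_i\ge2$, each such triple imposes independent conditions on $|d_iH|$. The incidence variety in $U\times\Pi$ is thus a fibre product of projective bundles over $U$. It is smooth, and its Picard group is generated by $\Pic U$ and $\Pic\Pi$. Its generic fibre over $\Pi$ is the complement of the diagonals in $C^3$. Line bundles on this fibre extend to the incidence variety, and line bundles on $U$ extend to $X^3$. The claim follows.

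\smallskip\noindent
{\bf Step 2:} \emph{If $P$ is restricted from $X^3$, then $\delta(P)$ and all eigenvalues of $e_{12}(P)$ and $e_{13}(P)$ are congruent to $0$ modulo $D$.}

The assertion about $\delta$ holds because $[C]=D\cdot H^{n-1}$. Let $\iota:C\to X$ be the inclusion. Over $\overline K$, the endomorphism $e_{12}(P)$ factors as
\[
J\xrightarrow{\ \iota_*\ }\Alb X\xrightarrow{\ \varphi\ }(\Pic^0X)_{\rm red}\xrightarrow{\ \iota^*\ }J .
\]
Its nonzero eigenvalues are those of the endomorphism $\iota_*\iota^*\varphi$ of $\Alb X$. The map $\iota_*\iota^*$ sends $L$ to the Albanese image of the zero cycle $c_1(L)\cap[C]$. It therefore equals $D\,\iota'_*\iota'^*$, where $\iota'$ is the inclusion of a curve of type $1$. So $\iota_*\iota^*\varphi$ is $D$ times an endomorphism. The same argument applies to $e_{13}(P)$.

\smallskip\noindent
{\bf Step 3:} \emph{The comparison.}

Put $N=g-1+\chi$. Let $\Acal$ be the universal line bundle over the Picard stack of line bundles of degree $N$ on $C$. This stack is smooth over $K$. The determinant $\Mcal$ of the direct image of $E\otimes\Acal$ is thus a line bundle on the whole stack, defined over $K$. Over $\overline K$ we have $\Acal\cong\Pcal\otimes\Acal_p$, where $\Acal_p$ is the restriction of $\Acal$ to the point $p$. Hence
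\[
\Mcal\cong\Lcal_\chi^{-1}\otimes\Acal_p^{\otimes h_\chi}.
\]

The family $(x,y,z)\mapsto\Ocal_C(x+y+(N-2)z)$ is defined over $K$. Let $\Ncal\in\Pic(C^3)$ be the pullback of $\Mcal$ by this family. Let $u$ be the endomorphism of $\Lcal_\chi$ and let $\lambda_1,\dots,\lambda_g$ be its eigenvalues. The pullback of $\Acal_p$ is the exterior product of $\Ocal(p)$, $\Ocal(p)$ and $\Ocal((N-2)p)$. Restriction from $\Pic^0J$ to $\Pic^0C$ is the map $-\varphi_\theta^{-1}$. Therefore
\[
e_{12}(\Ncal)=u,\qquad e_{13}(\Ncal)=(N-2)u,\qquad \delta(\Ncal)=h_\chi-\sum_i\lambda_i .
\]

On the other hand, Step 1 gives
\[
\Ncal\cong P(j\Delta_{12}+j'\Delta_{13}+j''\Delta_{23}),
\]
with $P$ restricted from $X^3$ and $j,j',j''\in\ZZ$. By Step 2 we get, modulo $D$,
\[
\lambda_i\equiv j,\qquad (N-2)\lambda_i\equiv j',\qquad h_\chi-\sum_i\lambda_i\equiv j+j' .
\]
It follows that
\[
h_\chi\equiv gj+j+(N-2)j=(\chi+2g-2)j .
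\]
By adjunction $D$ divides $2g-2$. So we may take $j_\chi=j$.
\end{proof}

\subsection{Existence of theta divisors}\label{P4}

\begin{proof}[Proof of Theorem \ref{THETA}]
By openness of semistability and semicontinuity, it suffices to treat the geometric generic curve. If $g=0$, then $E|_C$ is a sum of copies of one line bundle and there is nothing to prove. So let $g\ge1$.

We may use the conclusion of Proposition \ref{CONG}. If all $d_i=1$, it holds trivially because $D=1$. Otherwise we dispose of the indices with $d_i=1$ by replacing $X$ with its geometric generic linear section. This section has dimension at least two, and $D$ does not change.

\smallskip\noindent
{\bf Case (a).} Put $\chi=-\mu$ and $m=\gcd(D,\mu)$, and suppose that $h_\chi>0$. Then \eqref{CHAIN} holds. Since $m$ divides $\chi$ and $D$, Proposition \ref{CONG} gives, modulo $m$,
\[
h_{\chi-1}\equiv-j_{\chi-1},\qquad h_\chi\equiv0,\qquad h_{\chi+1}\equiv j_{\chi+1}.
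\]
Hence $s_\chi\equiv j_{\chi-1}$ and $s_{\chi+1}\equiv j_{\chi+1}$ modulo $m$.

Let $\lambda_i$ be the eigenvalues of $\Lcal_{\chi-1}$. The numbers
\[
1+\frac{\lambda_i-s_\chi}{m}\qquad(i=1,\dots,g)
\]
are algebraic integers with rational product. If $s_\chi<m$, they are all positive by Lemma \ref{RANGE}, so their product is at least $1$. By the inequality between the arithmetic and geometric means, their mean is then at least $1$. This says that $\tau_{\chi-1}\ge s_\chi$, contrary to \eqref{CHAIN}. So $s_\chi\ge m$.

Now let $\lambda_i$ be the eigenvalues of $\Lcal_{\chi+1}$. If $s_{\chi+1}>r-m$, the algebraic integers $1+(s_{\chi+1}-\lambda_i)/m$ are all positive. The same argument gives $\tau_{\chi+1}\le s_{\chi+1}$, again contrary to \eqref{CHAIN}. We conclude that
\[
m\le s_\chi<s_{\chi+1}\le r-m .
\]
This contradicts $r\le2m$. Hence $h_\chi=0$, and $E|_C$ has a theta divisor.

\smallskip\noindent
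{\bf Case (b).} It suffices to show that $h_\chi=0$ whenever $\chi+\mu\le0$. The vanishing of $H^1$ in the remaining degrees then follows by Serre duality, applied to the same statement for $E^\vee$.

Suppose $h_\chi>0$. Then \eqref{CHAIN} holds and forces $r\ge3$, so $D\ge r^2/2>r$. For any $m$, the algebraic integers $(\lambda_i-j_m)/D$ attached to $\Lcal_m$ form a set stable under Galois conjugation. They lie in an interval of length less than one, hence in $(c-1,c+1)$ for some $c\in\ZZ$. Taking norms of their differences from $c$ shows that they all equal $c$. Thus $\tau_m$ is an integer, and
\[
h_m\equiv m\tau_m\pmod D .
\]

Define the integers
\[
\rho=\tau_\chi-\tau_{\chi-1},\quad b=s_\chi-\tau_{\chi-1},\quad
\rho'=\tau_{\chi+1}-\tau_\chi,\quad b'=s_{\chi+1}-\tau_\chi .
\]
By \eqref{CHAIN} we have $0<b<\rho$, $\ 0<b'<\rho'$ and $\rho+\rho'\le r$. The congruences give $b\equiv\chi\rho$ and $b'\equiv(\chi+1)\rho'$ modulo $D$. So $D$ divides $b\rho'+\rho(\rho'-b')$. But
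\[
0<b\rho'+\rho(\rho'-b')<2\rho\rho'\le r^2/2\le D,
\]
which is a contradiction.
\end{proof}

\subsection{Semistability}\label{P5}

Now $k$ has characteristic zero and $D=d^{n-1}$. The next lemma is Flenner's estimate (\cite{Fle}; see also \cite[\S7.1]{HL}). We include a proof because we need the estimate itself, and not only the restriction theorem usually derived from it.

Choose a finite linear projection $f:X\to\PP^n$, of degree $H^n$. Let $C_0$ be the generic curve of type $d$ in $\PP^n$, defined over the function field $K$ of $\Pi_0=|\Ocal_{\PP^n}(d)|^{n-1}$. Let $C=f^{-1}(C_0)$. By Bertini's theorem it is a curve of type $d$ in $X$.

\begin{lemma}\label{GAP}
Let $E$ be semistable on $X$. The Harder--Narasimhan factors of $E|_C$ have degrees in $aD\ZZ$, and consecutive slopes differ by at most $H^nD/\nu(d)$.
\end{lemma}

\begin{proof}
The total space $\Ccal\subset X\times\Pi_0$ of the family is a fibre product of projective bundles over $X$. So every line bundle on $C$ defined over $K$ is restricted from $X$. The Harder--Narasimhan filtration is defined over $K$, and this proves the first assertion. In the same way, $\Pic C_0$ is generated by $\Ocal(1)$.

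Put $L=\Ocal_{C_0}(d)$ and $N=\binom{n+d}{n}$. The kernel $M$ of $H^0(L)\otimes\Ocal_{C_0}\to L$ has rank $N-n$ and degree $-dD$. We claim that
\begin{equation}\label{MUMIN}
\mu_{\min}(M)\ge-D/\nu(d).
\end{equation}
Let $M/M'$ be the last Harder--Narasimhan factor of $M$, and let $q$ be the rank of $M'$. Then $\det M'=\Ocal(-b)$ with $0\le b<d$. Since $b<d$, the nonzero space $H^0(\Lambda^qM\otimes\Ocal(b))$ is the Koszul group $K_{q,0}(C_0,\Ocal(b);L)$. By Green's vanishing theorem \cite[Theorem 3.a.1]{Gre}, this group is zero if $q\ge h^0(\Ocal_{C_0}(b))$. Using convexity of $t\mapsto\binom{n+t}{n}$, we get
\[
q\le\binom{n+b}{n}-1\le\frac bd(N-1).
\]
So $M/M'$ has degree $-(d-b)D$ and rank at least
\[
\frac{d-b}{d}(N-1)-(n-1)\ \ge\ (d-b)\,\nu(d).
\]
This proves \eqref{MUMIN}.

The relative tangent bundle $T_{\Ccal/X}$ restricts on $C$ to a direct sum of copies of $f^*M$ and $\Ocal_C$. Its minimal slope is therefore at least $-H^nD/\nu(d)$. Let $F\subset E|_C$ be a term of the Harder--Narasimhan filtration at which the slope drops by more than $H^nD/\nu(d)$. The second fundamental form
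\[
T_{\Ccal/X}|_C\longrightarrow\mathcal Hom\bigl(F,(E|_C)/F\bigr)
\]
then vanishes by comparison of slopes. The generic fibre of $F$ is thus invariant under all derivations of the purely transcendental extension $k(\Ccal)/k(X)$. So it is defined over $k(X)$, and $F=E'|_C$ for a saturated subsheaf $E'\subset E$. This subsheaf destabilizes $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CRIT}]
{\bf (1) $\Rightarrow$ (2).} By openness it suffices to show that $E$ is semistable on the curve $C$ of Lemma \ref{GAP}. Suppose it is not.

In case (i), let $\rho$ be the rank of the last Harder--Narasimhan factor of positive slope, and let $\rho'$ be the rank of the first factor of negative slope. Their slopes are at least $aD/\rho$ and at most $-aD/\rho'$. If the two factors are consecutive, their slopes differ by at least $4aD/r\ge2aD/(r-1)$. Otherwise a factor of slope zero lies between them, and $\min(\rho,\rho')\le(r-1)/2$. In both cases two consecutive slopes differ by at least $2aD/(r-1)$. Lemma \ref{GAP} gives $\nu(d)\le(r-1)H^n/(2a)$, contrary to (i).

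In case (ii), the slopes of two consecutive factors, of ranks $\rho$ and $\rho'$, differ by at least $aD/(\rho\rho')\ge4aD/r^2$. Lemma \ref{GAP} gives $\nu(d)\le r^2H^n/(4a)$, contrary to (ii).

\smallskip\noindent
{\bf (2) $\Rightarrow$ (3).} With the notation of Lemma \ref{GAP},
\[
d\,\nu(d)\le N-n=h^0(L)-1\le\deg L=dD .
\]
So $D\ge\nu(d)$. Also $H^n\ge a$. In case (i) we get $2D>r-1$, and Theorem \ref{THETA}(a) applies with $\mu=0$. In case (ii) we get $2D\ge r^2$, the slope of $E|_C$ is an integer, and Theorem \ref{THETA}(b) applies.

\smallskip\noindent
{\bf (3) $\Rightarrow$ (4)} is clear.

\smallskip\noindent
{\bf (4) $\Rightarrow$ (1).} By semicontinuity we may take $(C,A)$ general. If $E'\subset E$ had larger slope than $E$, then $\chi(E'|_C\otimes A)>0$. This would give a nonzero section of $E|_C\otimes A$.
\end{proof}

\section{The Barth morphism}\label{S4}

Let $S$ be a smooth complex projective surface with a very ample divisor $H$. Fix $r\ge2$ and $c_2$. As in \cite[\S8.2]{HL}, let $Q$ be the locally closed subscheme of a Quot scheme that parameterizes the semistable sheaves of rank $r$ with determinant $\Ocal_S$ and second Chern class $c_2$. Let $G$ be the special linear group acting on $Q$, let $\Ecal$ be the universal sheaf, and let $\pi:Q\times S\to Q$ be the projection.

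A class $w\in K_0(S)$ defines a $G$-linearized line bundle $\lambda(w)=\det R\pi_*(\Ecal\otimes w)$. Since $\det\Ecal$ is pulled back from $Q$, the bundle $\lambda([\Ocal_x])$ does not depend on the point $x\in S$. The \emph{determinant line bundle} is
\[
\Theta=\lambda\bigl([\Ocal_H]-\chi(\Ocal_H)[\Ocal_x]\bigr)^{-1}.
\]
The line bundle used in \cite[\S8.2]{HL} is $\Theta^r$.

We take the following facts from that source. For a suitable $e>0$, the ring
\[
R=\bigoplus_{m\ge0}H^0(Q,\Theta^{me})^G
\]
is finitely generated, and $M^{\mu ss}=\operatorname{Proj}R$ is projective. This is the Donaldson--Uhlenbeck space. The natural map $Q\to M^{\mu ss}$ is a surjective morphism. Two sheaves have the same image exactly when their torsion free Jordan--H\"older graded sheaves have isomorphic double duals and the same zero cycle of singularities.

Let $C\in|dH|$ be smooth, and let $A$ be a line bundle on $C$ with $\chi(A)=0$. The class $[A]-d[\Ocal_H]$ is an integral combination of classes of points. Hence $\lambda([A])^{-1}\cong\Theta^d$, compatibly with the linearizations. The sheaves $\Ecal_q$ are torsion free, so $\Ecal|_{Q\times C}$ is flat over $Q$. Thus $R\pi_*(\Ecal\otimes A)$ is locally a map between two vector bundles of the same rank. Its determinant is an invariant section
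\[
s_A\in H^0(Q,\Theta^d)^G ,
\]
which vanishes at $q$ if and only if $H^*(\Ecal_q\otimes A)\ne0$.

\begin{theorem}\label{BARTH}
Let $d\ge(r-1)H^2/a$. For every $c_2$, the sections $s_A$ generate $\Theta^d$, and they define a finite morphism
\[
\beta:M^{\mu ss}\longrightarrow\PP^N .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{CRIT}(i), the $s_A$ have no common zero on $Q$. Choose finitely many of them, $s_0,\dots,s_N$, with no common zero. Each $s_i^e$ lies in $R$. Since $Q\to M^{\mu ss}$ is surjective, the affine open sets $D_+(s_i^e)$ cover $M^{\mu ss}$. The ratios $s_j/s_i=s_js_i^{e-1}/s_i^e$ are regular on $D_+(s_i^e)$, and they define $\beta$. The preimage of the $i$th standard affine chart of $\PP^N$ is $D_+(s_i^e)$. So $\beta$ is affine and proper, hence finite.
\end{proof}

In the terminology of \cite{Hein}, the duality between sheaves of rank $r$ with trivial determinant and line bundles on curves in $|dH|$ is generated ample. Every semistable sheaf $E$ has a divisor
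\[
D_E=\{(C,A)\mid H^0(E\otimes A)\ne0\}
\]
in the relative Jacobian of degree $g-1$, which takes the place of the curve of jumping lines. On the plane, the case $r=2$, $d=1$ is Barth's morphism, and the case $r=3$, $d=2$ is given by jumping conics. For general $r$ the degree $d=r-1$ suffices on the plane, while by \S\ref{EX} no degree with $d(d+2)\le r$ works for all $c_2$.

\end{document}
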